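\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{claim}{Claim}

\newcommand{\Int}{\mathrm{int}}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A universal bound for the distance of amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be obtained by gluing orientable irreducible 3--manifolds $M_1$ and $M_2$ along a boundary component $F$. Li proved that the Heegaard splittings of $M$ of genus at most $g$ are standard once the distance of the gluing exceeds a number depending on $M_1$, $M_2$ and $g$. We show that, if the distance is measured from suitable curves determined by each $M_i$ alone, this number can be taken to be $2g+28$, whatever the pieces and the genus of $F$. This is optimal up to the additive constant, even for one fixed pair of manifolds with incompressible boundary. For Li's original distance we obtain $2g$ plus a term that is independent of $g$ and logarithmic in the complexity of his reference surfaces.
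\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sintro}

When two 3--manifolds are glued along a boundary component, Heegaard splittings of the pieces can be amalgamated into a splitting of the union. The union may have other splittings too, but their genus is large if the gluing is complicated. In this paper we determine, up to an additive constant, how complicated the gluing must be to exclude a given genus.

Complexity is measured in the curve complex $\mathcal C(F)$ of the gluing surface $F$. Its vertices are the isotopy classes of essential simple closed curves. Two vertices are adjacent if they have disjoint representatives or, when $F$ is a torus, representatives that cross once. We write $d$ for the path metric, and the distance between two sets of curves is the least distance between their members.

Throughout, $M=M_1\cup_F M_2$, where $M_1$ and $M_2$ are compact, connected, orientable and irreducible, and $F$ is a boundary component of each, of positive genus. As in \cite{L}, we assume that $M_i$ is not $F\times I$ and that $\partial M_i-F$ is incompressible in $M_i$.

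Li \cite{L} defines $d(M)=d(\U_1,\U_2)$ as follows. If $F$ compresses in $M_i$, then $\U_i$ is the set of boundaries of compressing disks. If $M_i$ is a twisted $I$--bundle, it is the set of boundary curves of vertical annuli. Otherwise it is the set of components of $\Omega_i\cap F$, where $\Omega_i$ is a fixed orientable essential surface of maximal Euler characteristic among those meeting $F$. We change the choice of reference surface in two ways: we allow strongly irreducible surfaces, and we count Euler characteristic per boundary curve.

\begin{definition}\label{Dtight}
Let $N$ be an irreducible 3--manifold with incompressible boundary, and $F$ a component of $\partial N$. A properly embedded, possibly disconnected surface is \emph{strongly irreducible} if it divides $N$ into two sides $X_+$ and $X_-$, it has a compressing disk in each, and every compressing disk in $X_+$ meets every compressing disk in $X_-$.

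Let $Q$ be a properly embedded orientable surface that meets $F$ and has no disk or sphere components. We call $Q$ \emph{tight} if either
\begin{enumerate}
\item $Q$ is essential, that is, incompressible and $\partial$-incompressible, or
\item $\partial Q\subset F$, $Q$ is strongly irreducible, and every compressing or $\partial$-compressing disk in $X_+$ meets every such disk in $X_-$.
\end{enumerate}
Let $x(Q)$ be the sum of $-\chi$ over the components of $Q$ with nonempty boundary, and put $w(Q)=\lceil x(Q)/|Q\cap F|\rceil$, where $|\cdot|$ counts components.
\end{definition}

\begin{definition}\label{Ddist}
Define $\V_i\subset\mathcal C(F)$ by the first of the following rules that applies.
\begin{enumerate}
\item If $F$ compresses in $M_i$, then $\V_i=\U_i$.
\item If $M_i$ contains essential annuli with both boundary curves in $F$, then $\V_i$ is the set of their boundary curves.
\item Otherwise, fix any tight surface in $M_i$ minimizing $w$, and let $\V_i$ be the set of its boundary curves in $F$.
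\end{enumerate}
We put $\delta(M)=d(\V_1,\V_2)$.
\end{definition}

The set $\V_i$ is chosen in $M_i$ without reference to the gluing or to any genus bound. It equals $\U_i$ if $F$ compresses in $M_i$ or $M_i$ is a twisted $I$--bundle. In all other cases it has diameter at most 2. This follows from \cite[Lemma 3.2]{L}: if $N$ is not an $I$--bundle, then the curves in $F$ that are boundary components of essential annuli form a set of diameter at most 2.

To say what a standard splitting is, we recall untelescoping \cite{STh}. Let $S$ be an unstabilized Heegaard surface of an irreducible manifold with incompressible boundary. An untelescoping of $S$ cuts the manifold along a closed incompressible surface, possibly empty, called the thin surface. Each resulting piece carries a strongly irreducible Heegaard surface. These surfaces, and the components of the thin surface, have genus at most $g(S)$.

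Cut a compression body $X$ along a possibly empty family of disjoint compressing disks, and let $X'$ be a component other than a ball. A surface isotopic in $X$ to $\partial_+X'$ is a \emph{middle surface} of $X$. Following \cite{L}, a surface is \emph{canonical} with respect to an untelescoping if it is a middle surface of one of its compression bodies. Our main result is the following.

\begin{theorem}\label{Tmain}
Let $g\ge1$ and suppose that $\delta(M)>2g+28$. Then:
\begin{enumerate}
\item $M$ is irreducible and is not $S^3$.
\item If $S$ is an unstabilized Heegaard surface of $M$ with $g(S)\le g$, then $\partial M$ is incompressible and $F$ is isotopic to a canonical surface with respect to every untelescoping of $S$.
\end{enumerate}
If $F$ is a torus, it suffices to assume $\delta(M)>4\log_2 g+17$.
\end{theorem}

The same proof applies to Li's distance. Put $\ell_i=2\log_2(1-\chi(\Omega_i))$ when $\U_i$ is defined by a surface $\Omega_i$, and $\ell_i=0$ otherwise.

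\begin{theorem}\label{TLi}
The conclusions of Theorem~\ref{Tmain} hold if $d(M)>2g+24+\ell_1+\ell_2$.
\end{theorem}

\begin{corollary}\label{Cgenus}
Suppose $M$ is closed and let $h=g(M_1)+g(M_2)-g(F)$. Then either $g(M)=h$ or $g(M)\ge\delta(M)/2-15$. In particular, $g(M)=h$ whenever $\delta(M)>2h+28$.
\end{corollary}

The term $2g$ cannot be improved in either theorem.

\begin{theorem}\label{Tsharp}
There are manifolds $M_1$ and $M_2$, each with connected incompressible boundary of genus two, with the following property. For every $g\ge4$ there is a gluing such that $\delta(M)\ge 2g-11$, $d(M)\ge2g-11$, and $M$ has a strongly irreducible Heegaard surface of genus $g$.
\end{theorem}

Such a Heegaard surface is its own untelescoping, and the incompressible surface $F$ lies in neither of its handlebodies, so $F$ is not canonical. We do not determine the best additive constant. We also do not know whether the terms $\ell_i$ in Theorem~\ref{TLi}, or the term $\log_2 g$ for tori, are necessary.

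For simple pieces, theorems of this kind are due to Lackenby \cite{La}, Souto \cite{So} and Li \cite{L1}. The general case is the main theorem of \cite{L}, where the threshold is quadratic in $g$ and the $\chi(\Omega_i)$. When $F$ is incompressible and neither piece is an $I$--bundle, Bachman \cite{B1,B2} obtained a threshold of order $(1-\chi(\Omega_1)-\chi(\Omega_2))\,g$. His result also covers topologically minimal surfaces of higher index, which we do not treat. In these bounds the coefficient of $g$ depends on the pieces. When $F$ compresses on both sides, the threshold $2g$ follows from work of Hartshorn \cite{Ha} and Scharlemann and Tomova \cite{STo}, and Johnson \cite{J} showed it to be nearly sharp. Theorems~\ref{Tmain} and~\ref{Tsharp} extend that picture to general amalgamations. For Dehn filling, bounds that depend only on genus go back to Rieck \cite{R}.

The main new step, in section~\ref{Stight}, compares the boundaries of two tight surfaces that may both be compressible. Their distance is logarithmic in the two complexities. Comparing with the simplest tight surface then removes all dependence on the ambient manifold. In section~\ref{Sbdy} we refine Li's count of $\partial$-compressions. A unit of Euler characteristic spent on $\partial$-compression moves the boundary by one, and the units that remain pay for the logarithm. In section~\ref{Soff} we use this to isotope surfaces off $F$. Theorems~\ref{Tmain} and~\ref{TLi} are proved in section~\ref{Scases}, and Theorem~\ref{Tsharp} in section~\ref{Sex}.

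\section{A genus estimate}

\begin{notation}
We work in the smooth category. The geometric intersection number is written $i(\alpha,\beta)$, and $R/D$ is the result of surgery on a surface $R$ along a disk $D$. A \emph{disk swap} is the usual removal of intersections by cutting and pasting along innermost circles or outermost arcs.
\end{notation}

We use the following standard facts. If $i(\alpha,\beta)\ge1$ then $d(\alpha,\beta)\le 2+2\log_2 i(\alpha,\beta)$ \cite[Lemma 2.1]{He}. On a torus, the Euclidean algorithm with least absolute remainders gives $d(\alpha,\beta)\le1+\log_2 i(\alpha,\beta)$. A connected orientable incompressible surface in $F\times I$, other than a sphere, whose boundary is empty or lies in $F\times\{0\}$, is parallel to a subsurface of $F\times\{0\}$ \cite[Proposition 3.1]{W}. It follows that a closed connected incompressible surface of positive genus in a compression body is parallel to a component of the negative boundary, and so is a middle surface.

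\begin{proof}[Proof of Corollary~\ref{Cgenus} from Theorem~\ref{Tmain}]
Amalgamation gives $g(M)\le h$. The handle count in \cite[Section 2]{L} shows that $g(M)\ge h$ if $F$ is canonical with respect to an untelescoping of a minimal genus splitting. So if $g(M)<h$, Theorem~\ref{Tmain} with $g=\max\{1,g(M)\}$ gives $\delta(M)\le 2g(M)+30\le 2h+28$.
\end{proof}

\section{Intersection of tight surfaces}\label{Stight}

In this section $N$ is compact, connected, orientable and irreducible with incompressible boundary, and $F$ is a component of $\partial N$ of positive genus. We call an orientable surface \emph{minimal} if it is incompressible or strongly irreducible. The first lemma is well known; compare \cite{B2}.

\begin{lemma}\label{Lbdy}
If $R$ is minimal and $\partial R\subset F$, then every boundary curve of a non-disk component of $R$ is essential in $F$.
\end{lemma}
\begin{proof}
Otherwise choose an offending curve $c$ that is innermost in $F$. Push the disk it bounds into $N$ and swap it off the disk components of $R$. This gives a compressing disk whose boundary is parallel to $c$, and so can be made to miss the boundary of any given compressing disk. Thus $R$ is not minimal.
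\end{proof}

A \emph{cut} of a surface $Q$ is a simple closed curve in $\Int(Q)$ or a properly embedded arc with endpoints in $F$. It is \emph{trivial} if it bounds or cuts off a disk in $Q$, and \emph{essential} otherwise. A disk $D\subset N$ \emph{spans} a cut $c$ if $D$ is embedded and transverse to $Q$, also along $c$, and $\partial D$ is either $c$ or the union of $c$ and an arc in $F$. The interior of $D$ may meet $Q$.

If $Q$ is tight of type (2) and $\e=\pm$, an \emph{$\e$--cut} is the intersection of $Q$ with a compressing or $\partial$-compressing disk in $X_\e$. Every $+$--cut meets every $-$--cut. An essential surface has no $\pm$--cuts.

The next lemma extends Scharlemann's no-nesting lemma \cite[Lemma 2.2]{S} to arcs. Its outermost arc argument is related to that of \cite[Lemma 3.4]{L}.

\begin{lemma}\label{Lnest}
If $Q$ is tight, then a cut spanned by a disk is trivial or is a $\pm$--cut.
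\end{lemma}
\begin{proof}
For essential $Q$ this follows from disk swaps, so let $Q$ be of type (2). Call a closed cut \emph{$\e$--null} if it is null-homotopic in $X_\e$. Call an arc $\e$--null if it is homotopic in $X_\e$, rel endpoints, into $F_\e=F\cap X_\e$. Trivial cuts are null for both signs.

An essential $\e$--null cut is an $\e$--cut. For a closed curve this is Dehn's lemma. For an arc, apply Dehn's lemma to its double in the double of $X_\e$ along $F_\e$. The resulting disk meets $F_\e$ in one arc and some circles. The circles can be removed because $F_\e$ is $\pi_1$--injective, and then half of the disk is a $\partial$-compressing disk.

A \emph{cap} is either a disk minus disjoint open subdisks, or a half-disk minus disjoint open subdisks and half-disks based on its diameter. Its \emph{rim} is the outer circle or semicircle. Its cuts are the rim and the frontiers of the deleted pieces, and the rest of its boundary is its \emph{base}. We consider caps in $X_\e$ whose bases lie in $F$ and whose cuts are cuts of $Q$. Filling in the deleted pieces shows:
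\begin{itemize}
\item[$(*)$] if all cuts of a cap in $X_\e$ other than the rim are $\e$--null, then so is the rim.
\end{itemize}

\begin{claim}
Let $A$ be a cap properly embedded in $X_-$ and disjoint from some $+$--cut. If all its cuts $c_1,\dots,c_k$ other than the rim $c$ are $+$--null, then $c$ is $+$--null.
\end{claim}

Fix a compressing disk $E\subset X_-$ transverse to $A$, and induct on $|A\cap E|$. If every $c_j$ is trivial, then $c$ is $-$--null by $(*)$. As $c$ misses a $+$--cut, it is trivial, and we are done. So assume that $c_1$ is a $+$--cut. It meets $\partial E$, so $A\cap E\neq\emptyset$. If $A\cap E$ contains a circle, compress $A$ along an innermost disk of $E$ and apply induction to the component containing $c$.

Otherwise take an outermost disk $E'\subset E$, bounded by an arc of $A\cap E$ and an arc $\lambda\subset Q$. Surger $A$ along $E'$ and push the result $A'$ off $A$, to the side of $E'$. Then $A'$ misses $c_1$ and $|A'\cap E|<|A\cap E|$. The one or two cuts touched by $\lambda$ are replaced by one or two new cuts, and the other cuts by parallel copies. The touched and the new cuts together cut off a planar subsurface $V\subset Q$. Any one of these cuts can serve as the rim of a cap structure on $V$, provided that we choose an arc if there is one.

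Suppose $\lambda$ touches $c$. Then each component of $A'$ contains one new cut and is a cap with that rim. By induction the new cuts are $+$--null. By $(*)$ applied to $V\subset X_+$, so is $c$.

Suppose $\lambda$ does not touch $c$. The component $A_0$ of $A'$ containing the copy of $c$ is a cap with that rim. It contains one new cut $n_0$, which is an arc if a touched cut is an arc. If there is a second new cut, it is the rim of the other component of $A'$, and so is $+$--null by induction. By $(*)$ applied to $V$, the cut $n_0$ is $+$--null. Induction applied to $A_0$ proves the claim. The claim also holds with the signs exchanged.

Now let $D$ span $c$. We show by induction on $|D\cap Q|$ that $c$ is null for some sign. Let $A$ be the closure of the component of $D-Q$ adjacent to $c$, say $A\subset X_-$. It is a cap with rim $c$, and by induction each of its other cuts is null for some sign. If all of them are $-$--null, apply $(*)$. If not, one of them is a $+$--cut. Then none is a $-$--cut, so all are $+$--null. A parallel copy of the $+$--cut misses $A$, so the claim applies.
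\end{proof}

Let $P$ and $Q$ be transverse tight surfaces with $\partial P\subset F$. An arc of $P\cap Q$ is \emph{regular} if it is essential in both surfaces and is a $\pm$--cut of neither. Recall that if $\partial P$ and $\partial Q$ intersect minimally, then two subarcs, one of each, joining the same two distinct points never form a null-homotopic loop in $F$. The next proof uses a two-parameter family, in the spirit of Rubinstein and Scharlemann \cite{RS}.

\begin{lemma}\label{Lpos}
Let $P$ and $Q$ be tight, with $\partial P\subset F$ and with $\partial P$ and $\partial Q$ intersecting minimally. After isotopies rel boundary, $P$ and $Q$ are transverse and all but at most four arcs of $P\cap Q$ are regular.
\end{lemma}
\begin{proof}
An arc that is a $\pm$--cut of neither surface is regular. Indeed, if it were trivial in one surface, the disk it cuts off would span it as a cut of the other. By Lemma~\ref{Lnest} it would be trivial in both. Since $F$ is incompressible, this contradicts minimal intersection.

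Suppose first that both surfaces are of type (2). Choose compressing disks $D_\pm$ for $P$ and $E_\pm$ for $Q$, on the indicated sides. Choose disjoint balls $B_P,B_Q\subset\Int(N)$ that miss the two surfaces and the four disks. Let $h_s$ and $k_t$, for $s,t\in[-1,1]$, be ambient isotopies fixed near $\partial N$, with $h_0=k_0=\mathrm{id}$, such that
\[
h_s|_{B_Q}=\mathrm{id},\quad h_{\pm1}(D_\pm)\subset B_P,\qquad
k_t|_{B_P}=\mathrm{id},\quad k_{\pm1}(E_\pm)\subset B_Q .
\]
Then $h_{\pm1}(D_\pm)$ misses $k_t(Q)$ for all $t$, and $k_{\pm1}(E_\pm)$ misses $h_s(P)$ for all $s$.

Perturb the family of pairs $(h_s(P),k_t(Q))$ slightly, away from $\partial N$, to be generic. Then at each parameter the surfaces are transverse, except at no more than two nondegenerate tangencies or at one birth--death tangency. In particular, the components of the intersection that contain tangencies have at most eight endpoints on $F$ in total.

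Let $U_\e$ be the set of parameters at which some component of the intersection contains no tangency and is an $\e$--cut of the first surface. Define $V_\e$ in the same way for the second surface. These sets are open, and tightness gives $U_+\cap U_-=V_+\cap V_-=\emptyset$. Also $U_-$ misses the side $s=1$ of the square and $U_+$ misses the side $s=-1$. So no path in $U_+\cup U_-$ joins these two sides. Likewise no path in $V_+\cup V_-$ joins the other two sides. By the Hex theorem \cite{Ga}, applied to a fine grid, the two open sets $U_+\cup U_-$ and $V_+\cup V_-$ do not cover the square.

Take a parameter outside both, and perturb the surfaces to be transverse. The components without tangencies persist and are not $\pm$--cuts. The other components produce at most four arcs.

If one of the surfaces is essential, keep it stationary before the perturbation. Its two sets are empty and the same argument applies.
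\end{proof}

The rectangle surgeries in the next proof are those of \cite[Lemma 3.7]{L}. Lemma~\ref{Lnest} is what makes them available when neither surface is essential.

\begin{lemma}\label{Lcompare}
Let $P$ be tight with $\partial P\subset F$.
\begin{enumerate}
\item Suppose $N$ has no essential annulus with boundary in $F$. Then for each tight $Q$ there are curves $\alpha\subset\partial P$ and $\beta\subset Q\cap F$ with $i(\alpha,\beta)\le18\,w(P)w(Q)+16$.
\item Otherwise, there are an essential annulus $A$ with $\partial A\subset F$ and curves $\alpha\subset\partial P$ and $\beta\subset\partial A$ with $i(\alpha,\beta)\le 6w(P)+13$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ and a tight surface $Q$ be positioned as in Lemma~\ref{Lpos}. Suppose two regular arcs cobound rectangles $R_P\subset P$ and $R_Q\subset Q$, and that no other arc of $P\cap Q$ lies in both rectangles. Remove the circles of $R_P\cap R_Q$ by disk swaps on $R_Q$. Then $A'=R_P\cup R_Q$ is an embedded annulus or M\"obius band.

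If $A'$ is an annulus, it is essential. Its boundary curves are essential by minimal intersection, so it is incompressible. A $\partial$-compressing disk could be isotoped to meet $A'$ in the midline of $R_P$. It would then span a cut of $P$ parallel to a regular arc, contrary to Lemma~\ref{Lnest}.

If $A'$ is a M\"obius band, the frontier of its regular neighborhood is an essential annulus, because $N$ contains no projective plane and is not a solid torus.

(1) By hypothesis there is no such pair of rectangles. Moreover, no regular arc lies in an annulus component of $P$ or $Q$: that annulus would be $\partial$-parallel, and Lemma~\ref{Lnest} would apply. So the regular arcs fall into at most $3x(P)$ parallelism classes in $P$ and at most $3x(Q)$ in $Q$.

Group the regular arcs by their pair of classes, and order each group along $P$. For two consecutive members of a group, $R_P\cap R_Q$ must contain another arc, which cannot be regular. Each irregular arc serves at most one such consecutive pair. So there are at most $9x(P)x(Q)+4$ regular arcs, and $|\partial P\cap\partial Q|\le18x(P)x(Q)+16$. Now average over the $|\partial P|\,|Q\cap F|$ pairs of curves.

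(2) Among the essential annuli with boundary in $F$, choose $Q=A$ to minimize $|\partial A\cap\partial P|$. Put $b=|\partial P|$. Since $P$ has at most $b/2$ annulus components, the regular arcs fall into at most $3x(P)+b/2$ classes in $P$. Order each class along $P$, and break it wherever an irregular arc lies between consecutive members. This gives at most $3x(P)+b/2+4$ runs.

Suppose a run contains three consecutive arcs. Orient them from one component of $\partial A$ to the other. Two of them are coherently oriented in $P$. Let $R_P$ be the rectangle between these two in the run, and let $R_Q$ be the rectangle between them in $A$ that misses the third. Then $A'$ is an essential annulus. Each of its boundary curves consists of a subarc of $\partial P$ and a subarc of the corresponding curve of $\partial A$. When the first subarc is pushed off $\partial P$, the two corners leave at most one intersection point. This contradicts the choice of $A$.

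So each run has at most two arcs, and $P\cap A$ has at most $6x(P)+b+12$ arcs. Averaging their endpoints over the $2b$ pairs of curves gives the bound.
\end{proof}

\begin{corollary}\label{Ccenter}
Suppose $F$ is incompressible in $M_i$. Let $P\subset M_i$ be tight with $\partial P\subset F$, and put $w=w(P)$. Then
\[
d(\partial P,\V_i)\le w+14\qquad\text{and}\qquad d(\partial P,\U_i)\le w+12+\ell_i .
\]
If $F$ is a torus, then $d(\partial P,\V_i)\le1+\log_2(18w^2+16)$.
\end{corollary}
\begin{proof}
For every integer $w\ge0$ we have
\[
(18w^2+16)^2<2^{w+13},\qquad (18w+16)^2\le2^{w+10},\qquad (6w+13)^2\le2^{w+8}.
\]
One checks this directly for $w\le6$. After that, each left side grows by a factor of at most $(7/6)^4<2$ at each step.

The surface chosen in Definition~\ref{Ddist}(3) has complexity at most $w$. So in both cases of Lemma~\ref{Lcompare}, some curve of $\partial P$ meets some curve of $\V_i$ at most $18w^2+16$ times. Distances are integers, so this gives both statements about $\V_i$.

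For $\U_i$, suppose first that case (1) holds, and take $Q=\Omega_i$. We get an intersection number of at most $(18w+16)(1-\chi(\Omega_i))$, and so a distance of at most $w+12+\ell_i$. In case (2) we have $d(\partial P,\partial A)\le w+10$. Then either $M_i$ is a twisted $I$--bundle and $\partial A\subset\U_i$, or $\Omega_i$ is an annulus and \cite[Lemma 3.2]{L} adds at most 2.
\end{proof}

\section{Boundary compressions and distance}\label{Sbdy}

Let $N$ and $F$ be as in section~\ref{Stight}. A surface $R$ with $\partial R\subset F$ is \emph{deep} if it meets every surface in $\Int(N)$ that is parallel to $F$. The procedure in the next lemma is that of \cite[Lemma 3.9]{L}. We keep track of the Euler characteristic it uses.

\begin{lemma}\label{Lsteps}
Let $R$ be minimal and deep, and suppose no closed component of $R$ of positive genus lies in a ball. Let $R^0$ be $R$ without its disks and spheres. Then there are surfaces $R^0,\dots,R^k$, each with nonempty boundary consisting of essential curves in $F$, such that $R^k$ is tight. Each $R^{j+1}$ is obtained from $R^j$ by $\partial$-compressing and deleting disks. Every step is of one of three kinds:
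\begin{enumerate}
\item[(i)] $x$ is unchanged and $\partial R^{j+1}\subset\partial R^j$;
\item[(ii)] $x$ drops by one and $\partial R^{j+1}$ can be isotoped off $\partial R^j$;
\item[(iii)] $x$ drops by at least one, and every curve of $\partial R^{j+1}$ is within distance 2 of every curve of $\partial R^j$.
\end{enumerate}
Kind (iii) occurs at most once, and only if $R$ is compressible.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lbdy}, the disks and spheres of such a minimal surface cut off balls that contain only disks and spheres. Disk swaps show that deleting them preserves minimality and depth.

If $D$ is a $\partial$-compressing disk, then $R^j/D$ is the part of $R^j$ outside a collar of $F$, namely a regular neighborhood of $F\cup D$. So $R^j/D$ is deep, and in particular it has nonempty boundary. Its compressing disks correspond to the compressing disks of $R^j$ that miss $D$.

If $R^j$ is not tight, apply the first of the following moves that is available, and then delete disks.

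(a) If $R^j$ is incompressible, perform any $\partial$-compression. The result is incompressible.

(b) If some $\partial$-compressing disk $D$ misses a compressing disk on the other side, pass to $R^j/D$. Swaps along $D$ also give a compressing disk on the side of $D$ that misses $D$. So the result is strongly irreducible.

(c) Otherwise there are disjoint $\partial$-compressing disks $D_+$ and $D_-$ on opposite sides, and we use both. Since (b) is not available, every compressing disk meets $D_+\cup D_-$. So the result is incompressible, and (c) does not occur again.

A move (a) or (b) is of kind (i) if it is made on an annulus, and of kind (ii) otherwise. In move (c), $D_+$ meets a compressible component, which is not an annulus, so $x$ drops. Each move reduces $x$ or deletes an annulus, so the process ends.

It remains to bound the distance in (c). The old and new curves lie in a regular neighborhood of the graph $\partial R^j\cup(F\cap(D_+\cup D_-))$. Each component of this graph has $\chi\ge-2$. If $g(F)\ge2$, its complement is therefore not a union of disks, and the distance is at most 2. If $F$ is a torus, push an old curve to the side of $D_+$. It then meets the new curves at most four times, and slopes with intersection number at most 4 are within Farey distance 2.
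\end{proof}

As in \cite{L}, we distinguish three cases. In \emph{Case I}, $F$ is incompressible in both pieces. In \emph{Case II}, it is compressible in both. In \emph{Case III}, it is compressible in exactly one, which we take to be $M_1$. Until the end of section~\ref{Scases}, we fix $g\ge1$ and assume:
\begin{itemize}
\item[(H)] one of the three hypotheses on $\delta(M)$ or $d(M)$ in Theorems~\ref{Tmain} and~\ref{TLi} holds.
\end{itemize}
The rest of this section and the next concern Cases I and III.

In Case I we thicken $F$, write $M=M_1\cup(F\times[1,2])\cup M_2$, and put $J=\{1,2\}$. In Case III we put $J=\{2\}$. Let $M'\subset M$ be a compact connected submanifold containing $F$, or its thickening, in its interior. We call $M'$ \emph{suitable} if, for each $i\in J$, the frontier of $W_i=M'\cap M_i$ in $M_i$ is a closed incompressible surface in $\Int(M_i)$ without spheres. The frontier may be empty. Each $W_i$ is then irreducible with incompressible boundary. Put $W=\bigcup_{i\in J}W_i$.

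Let $P\subset\Int(M')$ be a closed surface transverse to $\partial W$. In Case I, $P$ is \emph{admissible} if the projections to $F$ of $P\cap(F\times\{1\})$ and $P\cap(F\times\{2\})$ can be isotoped to be disjoint. In Case III, $P$ is admissible if it misses the boundary of some compressing disk for $F$. Deleting curves of $P\cap\partial W$ preserves admissibility.

\begin{lemma}\label{Lbarrier}
Let $M'$ be suitable and let $P$ be orientable and admissible. Suppose $P$ has at most one component that is not a sphere, and that this component has genus at most $g$ and lies in no ball in $M'$. Then there do not exist unions $R_i$ of components of $P\cap W_i$, for $i\in J$, such that each $R_i$ is minimal and deep in $W_i$ and at most one $R_i$ is compressible.
\end{lemma}
\begin{proof}
Suppose they exist. Lemma~\ref{Lsteps} gives sequences $R_i^j$ ending in tight surfaces $Q_i\subset W_i$. If $Q_i$ is essential, it is essential in $M_i$. Otherwise, add to $Q_i$ the components of the frontier of $W_i$ that lie in $X_+$, and assign $M_i-W_i$ to $X_-$. The result is tight in $M_i$, since disks can be swapped off the incompressible frontier. The boundary, $x$ and $w$ are unchanged. So Corollary~\ref{Ccenter} applies to $Q_i$.

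Note that $w(Q_i)\le x(Q_i)$. Also $x(Q_i)\le 2g-2+|\partial Q_i|$, so $w(Q_i)\le2g-1$.

\emph{Case I.} The curves of $\partial R_i^0$ are essential in $F$, and hence in $P$. So $x(R_1^0)+x(R_2^0)\le2g-2$. Let $\alpha_i$ be any curve of $\partial Q_i$. Trace the two sequences backwards. Add one for passing from $\partial R_1^0$ to $\partial R_2^0$, and one for the possible step of kind (iii). This gives
\[
d(\alpha_1,\alpha_2)\le 2+\sum_{i=1}^2\big(x(R_i^0)-x(Q_i)\big)\le 2g-w(Q_1)-w(Q_2).
\]
By Corollary~\ref{Ccenter}, $\delta(M)\le2g+28$ and $d(M)\le2g+24+\ell_1+\ell_2$.

\emph{Case III.} The following count is modeled on \cite[Proposition 6.1 and Lemma 6.2]{L}. Suppose an essential curve in $F$ bounds an embedded disk in $M$ transverse to $F$. Among the curves of intersection that are essential in $F$, take one that is innermost in the disk. After swaps it bounds a compressing disk, necessarily in $M_1$. So the original curve is within distance 1 of $\V_1$.

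We claim that every curve $\alpha\subset\partial Q_2$ satisfies
\[
d(\alpha,\V_1)\le 2g+2-w(Q_2).
\]
If $d(\partial Q_2,\V_1)\le1$, then $d(\alpha,\V_1)\le2$ and the claim holds. Otherwise let $j$ be the first index with $d(\partial R_2^j,\V_1)\ge2$. Admissibility gives $j\ge1$, so every curve of $\partial R_2^j$ is within distance 3 of $\V_1$. Now $R_2^j$ is a subsurface of $P$ cut off by a parallel copy of $F$. By the previous paragraph, none of its boundary curves bounds a disk in $P$. So $x(R_2^j)\le2g-2$, and
\[
d(\alpha,\V_1)\le 3+\big(2g-2-x(Q_2)\big)+1 .
\]
This proves the claim. Hence $\delta(M)\le2g+16$ and $d(M)\le2g+14+\ell_2$.

Finally, suppose $F$ is a torus. In either case the slope changes only in the step of kind (iii). Since $18(2g-1)^2+16\le72g^2$, we get
\[
\delta(M)\le2+2\big(1+\log_2(72g^2)\big)<4\log_2g+17 .
\]
These bounds contradict (H).
\end{proof}

\begin{corollary}\label{Cthin}
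$M$ is irreducible. Moreover, a closed orientable incompressible surface $G\subset M$ whose components have genus between $1$ and $g$ can be isotoped off $F$.
\end{corollary}
\begin{proof}
A connected incompressible surface in $M_i$ that has nonempty boundary in $F$ and is not deep lies in a collar, so it is parallel into $F$. Pushing the region of parallelism across $F$ deletes curves of intersection and creates none.

Irreducibility is clear in Case I. In Case III, let $P$ be an essential sphere with $|P\cap F|$ least. This number is positive. An innermost disk of $P$ is a compressing disk for $F$, so $P$ is admissible. The surface $P\cap M_2$ is incompressible, since a compression would produce an essential sphere with fewer curves. Its components are deep by the first paragraph. This contradicts Lemma~\ref{Lbarrier} with $M'=M$.

The surface $G$ has admissible positions: make it vertical in $F\times[1,2]$ in Case I, and move it off a compressing disk in Case III. Among positions that are vertical in Case I, or admissible in Case III, choose one with the fewest curves on $F$. For $i\in J$, the surface $G\cap M_i$ is incompressible, since otherwise a disk swap, realized by an isotopy, would delete curves. Its components with boundary are deep. If $G$ meets $F$, a component of $G$ contradicts Lemma~\ref{Lbarrier}.
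\end{proof}

\section{Isotoping a surface off $F$}\label{Soff}

Let $M'$ be suitable and irreducible. In Case III, assume also that $F$ compresses in $M'$. We shall attach a sign to each position of a surface. The argument develops the labelling of \cite[Section 7]{L}, using Bachman's observation that strong irreducibility means disconnectedness of the complex of compressing disks \cite{B2}. For Heegaard surfaces in Case I, compare \cite{BSS}.

A \emph{colored surface} is a closed surface $P\subset\Int(M')$ whose complementary regions are colored $+$ and $-$, with different colors on the two sides of each component. A disk $\Delta$ with $\Delta\cap P=\partial\Delta$ is \emph{real} if $\partial\Delta$ is essential in $P$, and \emph{fake} otherwise. The surface $P/\Delta$ inherits a coloring. We consider two families $\PP$ of colored surfaces.
\begin{enumerate}
\item[(A)] $M'=M=S^3$, and $\PP$ consists of all colored unions of spheres.
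\item[(B)] $M\neq S^3$, and we are given a connected colored surface $P_*$ of genus between $1$ and $g$. It lies in no ball in $M'$ and has no disjoint real disks of opposite colors. A member of $\PP$ is the union of a surface $P_0$ isotopic to $P_*$ and some spheres. Outside the balls bounded by these spheres, it carries the coloring that $P_0$ inherits from $P_*$.
\end{enumerate}
Both families are closed under surgery along fake disks. In (B), such a surgery on $P_0$ splits off a sphere. The ball it bounds does not contain the rest of $P_0$, so $P_0$ changes by an isotopy. In both families, disjoint real disks have the same color.

A \emph{copy} of $F$ is a surface in some $\Int(W_i)$ that is parallel to $F$ in $W_i$. We call $P\in\PP$ \emph{shallow} if it misses a copy of $F$. A shallow $P$ is \emph{coherent} if all the copies it misses have the same color, and no real disk in $W$ has that color.

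\begin{lemma}\label{Lsign}
Suppose every shallow member of $\PP$ is coherent. Then there is a sign $\sigma(P)$, defined for admissible $P\in\PP$ and invariant under isotopies preserving $W$, such that:
\begin{enumerate}
\item every real disk in $\Int(W)$ has color $\sigma(P)$;
\item every copy of $F$ missed by $P$ has color $-\sigma(P)$;
\item $\sigma(P/\Delta)=\sigma(P)$ for every fake disk $\Delta\subset\Int(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Spheres of $P$ that lie in $W$ bound balls in $W$, and these balls contain only other such spheres. We always delete these spheres and recolor the balls before evaluating $\sigma$. With this convention, a surgery in $W$ on a curve that bounds a disk in $R=P\cap W$ changes $P$ only by an isotopy in $W$.

Let $c(P)$ be the largest number of disjoint, pairwise nonparallel simple closed curves in $R$ that bound no disks in $R$. Compressing $R$ reduces $c(P)$. We define $\sigma$ by induction on $c(P)$.

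If $P$ is shallow, define $\sigma(P)$ by (2). Coherence shows that this is well defined and that (1) holds. For (3), move a copy of $F$ missed by $P$ off $\Delta$ by disk swaps. It remains a copy of $F$, disjoint from $P$ and of the same color, and it now misses $P/\Delta$.

If $P$ is not shallow, each $P\cap W_i$ is deep. If $R$ were strongly irreducible, all its compressing disks would lie in one $W_i$. So Lemma~\ref{Lbarrier} shows that $R$ is neither incompressible nor strongly irreducible. Therefore $R$ has compressing disks, and any two of them are joined by a chain of compressing disks in which consecutive members are disjoint. For disks of the same color, the chain comes from the usual innermost circle and outermost arc surgeries. If both colors occur, there is a disjoint pair of opposite colors.

Give each compressing disk $\Delta$ of $R$ a value: its color if it is real, and $\sigma(P/\Delta)$ if it is fake. We check that disjoint disks $\Delta_1$ and $\Delta_2$ have the same value. This is known if both are real. If only $\Delta_1$ is real, it remains real for $P/\Delta_2$, and we use (1) for that surface. If both are fake, then (3) for the two surgered surfaces gives
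\[
\sigma(P/\Delta_1)=\sigma(P/(\Delta_1\cup\Delta_2))=\sigma(P/\Delta_2).
\]
So all the values agree, and we let $\sigma(P)$ be the common value.
\end{proof}

We say that a connected colored surface has \emph{both signs} if, for each $\e$, either it has a real disk of color $\e$, or $F$ can be isotoped in $M'$ into the region of color $-\e$.

\begin{lemma}\label{Lincoh}
If some connected $P\in\PP$ has both signs, then some shallow member of $\PP$ is not coherent.
\end{lemma}
\begin{proof}
Suppose not, so that $\sigma$ is defined. We first show that $\sigma$ does not change when an isotopy passes from one admissible position to another through a nondegenerate tangency with $\partial W$. Up to isotopy, the two positions are one surface $P'$ viewed relative to $W$ and relative to $W'$, where $W'$ is $W$ minus a thin collar of a boundary component. Let $\sigma$ and $\sigma'$ be the corresponding signs.

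We prove that $\sigma(P')=\sigma'(P')$ for every $P'\in\PP$ that is admissible for both, by induction on $c(P')$ computed in $W'$. If $P'$ is shallow for $W'$, use (2) of Lemma~\ref{Lsign}. Otherwise $P'\cap W'$ has a compressing disk $\Delta\subset W'\subset W$. If $\Delta$ is real, use (1). If it is fake, use (3) and the inductive hypothesis for $P'/\Delta$.

For each $\e$, we can isotope $P$ to a position $P^\e$ that either has a real disk of color $\e$ in $\Int(W)$, or misses $F$ and has $F$ in the region of color $-\e$. In the first case we simply shrink the disk into a small ball. It remains to join $P^+$ to $P^-$ by an isotopy whose transverse positions are admissible. This is a contradiction, since $\sigma(P^\e)=\e$.

In Case I, take an isotopy that is generic with respect to $F$. Then choose the thickening of $F$ so thin that, at each time, the height function on the part of the surface inside it has at most one critical point, which is nondegenerate. The curves above and below one such critical point can be made disjoint.

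In Case III, let $D\times[0,3]\subset M_1\cap M'$ be a product of compressing disks for $F$, where $D$ is the unit disk. We can choose $P^\pm$ to miss $\partial D\times\{3\}$. Take a generic isotopy $P_t$ between them, so that no $P_t$ contains the arc $\{0\}\times[1,2]$. By compactness there is $r>0$ such that each $P_t$ misses $rD\times\{z\}$ for some $z\in[1,2]$. Let $h_s$ be an ambient isotopy, supported near $D\times[1,2]$, with $h_0=\mathrm{id}$ and $h_1(D\times\{z\})=rD\times\{z\}$ for $z\in[1,2]$. Concatenate the paths $h_s^{-1}(P^+)$, $h_1^{-1}(P_t)$ and $h_{1-s}^{-1}(P^-)$. At each time the surface misses some $\partial D\times\{z\}$. This remains true after a small perturbation making the path generic.
\end{proof}

\begin{corollary}\label{CS3}
$M$ is not $S^3$, and $F$ lies in no ball in $M$.
\end{corollary}
\begin{proof}
Suppose $M=S^3$, and use family (A). A sphere has both signs. There are no real disks. Two copies of $F$ of different colors would be disjoint and would cobound a product $F\times I$, whose ends cannot be separated by spheres. So all shallow members are coherent, contrary to Lemma~\ref{Lincoh}.

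If $F$ lay in the interior of a ball, the boundary of that ball would bound a second ball in $M_1$ or $M_2$, and $M$ would be $S^3$.
\end{proof}

\begin{proposition}\label{Poff}
Let $P\subset\Int(M')$ be a connected colored surface of genus between $1$ and $g$ whose two sides are irreducible. Suppose $P$ has both signs, and has no disjoint compressing disks on opposite sides. Then, after an isotopy in $M'$, either
\begin{enumerate}
\item $P=F$, or
\item $P$ misses $F$, and the side of $P$ containing $F$ contains a compressing disk for $P$ that misses $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since the sides of $P$ are irreducible and $M\ne S^3$, $P$ lies in no ball in $M'$. Use family (B) with $P_*=P$. By Lemma~\ref{Lincoh} some shallow member is not coherent. Let $P_0$ be its component of positive genus. Copies of $F$ lie in no ball, so the color of a copy records the side of $P_0$ that contains it.

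Suppose a copy $F'$ and a real disk in $W$ have the same color. Since $F'$ is incompressible in $W$, we can swap the disk off $F'$. An isotopy carrying $F'$ to $F$ then gives (2).

Otherwise there are copies on both sides of $P_0$. They cobound a product, which contains $P_0$. If $P_0$ is incompressible in this product, we have (1). If not, a compressing disk in the product lies on the same side as one of the two copies and misses it, and we have (2).
\end{proof}

\section{The three cases}\label{Scases}

We now prove Theorems~\ref{Tmain} and~\ref{TLi}, beginning with the steps common to Cases I and III. Conclusion (1) is contained in Corollaries~\ref{Cthin} and~\ref{CS3}. Let $S$ be an unstabilized Heegaard surface with $g(S)\le g$.

Suppose a component $E$ of $\partial M$ compresses in $M$. Its genus is at most $g$. Proposition~\ref{Poff} applies to a parallel copy of $E$, with $M'=M$. Outcome (1) makes some $M_i$ a product, and outcome (2) makes $E$ compressible in some $M_i$. Both are excluded, so $\partial M$ is incompressible.

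Fix an untelescoping of $S$. By Corollary~\ref{Cthin} we may assume that $F$ lies in the interior of one piece $N=X\cup_PY$. As $\partial N$ is incompressible in $M$, the piece $N$ is suitable and irreducible, and in Case III $F$ compresses in $N$. So Proposition~\ref{Poff} applies to $P$, with $M'=N$. In outcome (1), $F$ is canonical. We may therefore assume that $F\subset\Int(X)$ and that $P$ has a compressing disk in $X-F$.

\subsection*{Case I: $F$ is incompressible}
Here $F$ is a closed incompressible surface in the compression body $X$, so it is a middle surface.

\subsection*{Case II: $F$ is compressible on both sides}
This case is known, and here $\delta(M)=d(M)$. If $g(F)\ge2$, then (H) gives $d(M)>2g$. Under that hypothesis all the conclusions are proved in \cite[Section 5]{L}, using \cite{Ha,STo}. If $F$ is a torus, both pieces are solid tori, and $M$ is a lens space other than $S^3$ and $S^2\times S^1$. Its only unstabilized Heegaard surface is $F$ \cite{BO}.

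\subsection*{Case III: $F$ is compressible on one side}
Consider the compression bodies that arise as components of $X$ cut along a nonempty family of disjoint compressing disks. We regard each as a submanifold of $X$, with its positive boundary pushed off $P$. At least one of them contains $F$. Among those into which $F$ can be isotoped in $X$, choose $X'$ with $g(\partial_+X')$ least. It is not a ball, by Corollary~\ref{CS3}. By minimality:
\begin{itemize}
\item[$(**)$] after any isotopy of $F$ in $X'$, every compressing disk for $\partial_+X'$ in $X'$ meets $F$.
\end{itemize}

Let $Z$ be the closure of $N-X'$. The surface $P$ is a strongly irreducible Heegaard surface of $Z$, and neither of its compression bodies is a product. A manifold with such a splitting has incompressible boundary, by Casson and Gordon \cite[Theorem 2.1]{CG}. Together with $(**)$ and the incompressibility of $\partial N$, this shows that $\partial X'\cap M_2$ is incompressible in $M_2$. So $X'$ is suitable.

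If $F$ is incompressible in $X'$, it is a middle surface. Otherwise apply Proposition~\ref{Poff}, with $M'=X'$, to a parallel copy of $\partial_+X'$. This surface has both signs, because each of its sides either contains a compressing disk or is a collar of a component of $\partial X'$, out of which $F$ can be isotoped. Outcome (2) contradicts $(**)$. So $F$ is isotopic to $\partial_+X'$, which is a middle surface of $X$. This proves Theorems~\ref{Tmain} and~\ref{TLi}. \qed

\section{Examples}\label{Sex}

We prove Theorem~\ref{Tsharp}. The geodesics below, and the idea of building a surface along them, follow Johnson \cite{J}, whose amalgamation surface compresses on both sides. For strong irreducibility we use a theorem of Casson and Gordon, proved in the appendix of \cite{MS}.

\begin{theorem}[Casson--Gordon]\label{TCG}
Let $X\cup_SY$ be a weakly reducible Heegaard splitting of a closed orientable 3--manifold. Let $K\subset S$ be a simple closed curve such that $S-K$ is incompressible in both $X$ and $Y$. Then regluing $X$ to $Y$ by $m$ Dehn twists along $K$, with $|m|\ge6$, gives a strongly irreducible splitting.
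\end{theorem}

\subsection*{The pieces}
Suppose two irreducible manifolds are glued along an incompressible annulus in their boundaries, and every essential disk in either one meets the core of the annulus at least twice. An outermost arc argument shows that the union is irreducible with incompressible boundary, and that the annulus is essential in it. We use this twice.

Let $\Sigma$ have genus two and one boundary curve, and let $T\subset\Int(\Sigma)$ be a one-holed torus. Put $B=\Sigma\times[0,1]$ and $K=\partial\Sigma\times\{1/2\}$. Glue two copies $B_+$ and $B_-$ of $B$ along $\partial B-\Int(T\times\{1\})$, using $m$ Dehn twists along $K$. Call the result $M_1(m)$, and put $M_1=M_1(6)$. Its boundary $F$ is the union of two copies of $T$ along a curve $s_0$. Let $T_0$ be the copy in $B_+$.

The manifold $M_1$ is the union of $T\times I$ and a Dehn filling of $(\Sigma-\Int(T))\times S^1$, along the annulus $\partial T\times I$. The filling is Seifert fibered over a one-holed torus with one exceptional fiber of order 6. So $M_1$ is irreducible, $F$ is incompressible in $M_1$, and $s_0$ is a boundary curve of an essential annulus. Since $\pi_1(M_1)$ contains $\mathbb Z^2$ and $g(F)=2$, $M_1$ is not an $I$--bundle.

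Let $H$ be a genus two handlebody. There are curves arbitrarily far from its set of disk boundaries \cite{He}, so we can choose a separating curve $s\subset\partial H$ at distance at least 4 from that set. Let $T'$ be a one-holed torus bounded by $s$, and let $a\subset T'$ be nonseparating. Every essential disk of $H$ meets each of $s$ and $a$ more than twice. Form $M_2=H\cup V$ by gluing a solid torus $V$ to an annular neighborhood of $a$, so that $a$ winds three times around $V$.

Then $M_2$ is irreducible with incompressible boundary, which we identify with $\partial H$, and $a$ is a boundary curve of an essential annulus. A vertical annulus in an $I$--bundle cannot wind three times around a solid torus that it cuts off, so $M_2$ is not an $I$--bundle.

\subsection*{The gluing}
Let $n=g-3$. We choose one-holed tori $T_1,\dots,T_{n-1}\subset F$ and nonseparating curves $a_1,\dots,a_n$, with $a_k\subset T_{k-1}$, with $a_k\subset T_k$ for $k<n$, and with $d(s_0,a_k)=2k-1$. Write $A_k$ for a thin annular neighborhood of $a_k$. Write $A_k^c$ and $T_k^c$ for the closures of the complements of $A_k$ and $T_k$ in $F$.

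Start with any nonseparating $a_1\subset T_0$. Given $a_k$, choose $a'\subset T_{k-1}$ with $i(a_k,a')=2$. Let $f$ be a homeomorphism that is supported in $A_k^c$, is pseudo-Anosov there, and acts trivially on $H_1(A_k^c;\mathbb Z/2)$. Put $T_k=f^j(T_{k-1})$ and $a_{k+1}=f^j(a')$, with $j$ large.

By \cite{MM}, orbits of $f$ go to infinity in the arc and curve complex of $A_k^c$. So we may assume that $i(\partial T_{k-1},\partial T_k)>0$, and that the projections of $s_0$ and $a_{k+1}$ to this complex are more than $2k+1$ apart. The only curve with empty projection is $a_k$. Hence every path of length at most $2k+1$ from $s_0$ to $a_{k+1}$ passes through $a_k$. Since $d(a_k,a_{k+1})=2$, we get $d(s_0,a_{k+1})=2k+1$.

Let $M(m)=M_1(m)\cup(F\times[0,2n])\cup M_2$, where $M_2$ is attached so that $T'=T_{n-1}$ and $V\cap\partial M_2=A_n$. Put $M=M(6)$. By \cite[Lemma 3.2]{L}, all curves of $\U_1\cup\V_1$ are within distance 2 of $s_0$, and all curves of $\U_2\cup\V_2$ are within distance 2 of $a_n$. So $\delta(M)$ and $d(M)$ are at least $2n-5=2g-11$.

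\subsection*{The Heegaard surface}
In $M(m)$, let
\[
X=B_+\ \cup\ \bigcup_{k=0}^{n-1}\big(T_k\times[2k,2k+1]\big)\ \cup\ \bigcup_{k=1}^{n}\big(A_k\times[2k-1,2k]\big)\ \cup\ V .
\]
Let $Y$ be the closure of its complement, and let $S=X\cap Y$. Cut $X$ along the surfaces $A_k\times\{2k-\frac12\}$, and $Y$ along the surfaces $T_k^c\times\{2k+\frac12\}$. We call these surfaces \emph{walls} and the resulting pieces \emph{blocks}. Up to homeomorphism, the blocks are as follows, with $1\le k\le n-1$.
\begin{itemize}
\item In $X$: the block $B_+$ with wall $A_1$, the blocks $T_k\times I$ with walls $A_k$ and $A_{k+1}$, and the block $V$ with wall $A_n$.
\item In $Y$: the block $B_-$ with wall $T_0^c$, the blocks $A_k^c\times I$ with walls $T_{k-1}^c$ and $T_k^c$, and the block $H$ with wall $T_{n-1}^c$.
\end{itemize}
Each intermediate block is obtained from a collar of either of its walls by adding one 1--handle. The blocks $B_+$ and $B_-$ are obtained from collars of their walls by adding three and two 1--handles respectively. Building outwards from $V$ and from $H$, we see that $X$ and $Y$ are handlebodies of genus $n+3=g$.

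\begin{lemma}\label{Lbust}
$S-K$ is incompressible in $X$ and in $Y$.
\end{lemma}
\begin{proof}
Otherwise, choose an essential disk of $X$ or $Y$ that misses $K$ and meets the walls minimally. It meets them only in arcs essential in the walls. Each such arc is crossed once by a loop in its wall. So the disk itself, or an outermost piece of it, is an essential disk $D$ in a block that misses $K$ and meets the walls in at most one arc.

There is no such disk in $B_\pm$, since each component of $\partial B-K$ is $\pi_1$--injective. There is none in $V$, since $a$ winds three times. There is none in $H$, since it would meet $s$ at most twice. So $D$ lies in an intermediate block.

By construction, the two walls of this block have the same nonzero image in its first homology mod 2. If $D$ met one wall in an arc, intersection with $D$ would be nonzero on the homology of that wall and zero on that of the other. So $D$ misses both walls.

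The fundamental group of each wall is a free factor of corank one in the group of the block. Hence each wall carries the whole fundamental group of the piece that contains it, when the block is cut along $D$. Different pieces have independent homology, so the two walls lie in the same piece and their groups are conjugate. In $X$ this contradicts $i(a_k,a_{k+1})=2$. In $Y$ it contradicts $i(\partial T_{k-1},\partial T_k)>0$.
\end{proof}

Let $\lambda\subset\Sigma-T$ be a nonseparating arc with endpoints on $\partial\Sigma$. When $m=0$, the two copies of $\lambda\times[0,1]$ in $B_+$ and $B_-$ have the same boundary, so the splitting of $M(0)$ is weakly reducible. By Lemma~\ref{Lbust} and Theorem~\ref{TCG}, $S$ is a strongly irreducible Heegaard surface of $M=M(6)$. This proves Theorem~\ref{Tsharp}. \qed

\end{document}
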